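\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\date{}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\centerline{\sc Closed-loop limits of many-player games with unbounded controls:}

\centerline{\sc the quadratic threshold}

\vskip 4ex
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We study the mean field limit of closed-loop Nash equilibria when the controls are unbounded.
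If the cost grows at least quadratically in the control, then every limit point of approximate equilibria
is a weak mean field equilibrium. No monotonicity or uniqueness is assumed, and the Nash system
with the quadratic Hamiltonian is covered. The growth condition is necessary.
The conclusion also fails, even for the quadratic cost, if the population can have an unbounded effect on the cost of a player.
The proofs use Lyapunov estimates restarted at stopping times and the doubling of variables.

\section{\sc Introduction}

This paper concerns the following convergence problem {\bf (C)}. Players $i=1,\dots,N$ control the states
\begin{equation}\label{eN}
dX^i_t=b\,dt+\Sigma\,(\alpha^i_t\,dt+dW^i_t)+\Sigma_0\,dB_t,\qquad
\mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_t},
\end{equation}
where the coefficients are evaluated at $(X^i_t,t,\mu^N_t)$ and $W^1,\dots,W^N,B$ are independent Brownian motions.
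Player $i$ minimizes
\begin{equation}\label{cN}
J_i=\E\Bigl[\int_0^Tf(\alpha^i_t,X^i_t,t,\mu^N_t)\,dt+g(X^i_T,\mu^N_T)\Bigr].
\end{equation}
The controls are closed-loop: every player observes the history of the game and may react to it.
Given $\eps_N$-Nash equilibria with $\eps_N\to0$, one has to decide whether

1) the laws of the random flows $\mu^N$ are tight,

2) each limit flow $\mu$ is an equilibrium of the mean field game, that is, $\mu_t$ is the conditional law,
given the public information, of a solution to
\begin{equation}\label{e1}
dX_t=b(X_t,t,\mu_t)\,dt+\Sigma(X_t,t,\mu_t)(v_t\,dt+dW_t)+\Sigma_0(X_t,t,\mu_t)\,dB_t,\qquad X_0=\xi,
\end{equation}
with a control $v$ that minimizes
\begin{equation}\label{c1}
J(v)=\E\Bigl[\int_0^Tf(v_t,X_t,t,\mu_t)\,dt+g(X_T,\mu_T)\Bigr].
\end{equation}

We solve this problem for an unbounded control set and a running cost comparable to $h(|v|)$,
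where $h$ is convex and superlinear. By Theorem~\ref{th1} the answer is positive if
$$
\liminf_{r\to\infty}h(r)/r^2>0,
$$
that is, if the Hamiltonian grows at most quadratically.
For every other $h$, Theorem~\ref{th2} gives a counterexample with unit diffusion, a smooth bounded coupling
and a unique mean field equilibrium.

The problem {\bf (C)} goes back to the papers of Lasry and Lions \cite{LL} and of Huang, Malham\'e and Caines \cite{HMC}.
For open-loop controls it was solved by Fischer \cite{Fischer} and Lacker \cite{Lacker16}.
The result of \cite{Lacker16} admits unbounded controls and identifies the limits as the weak equilibria of
Carmona, Delarue and Lacker \cite{CDL}. The closed-loop case is harder, because a deviation of one player may provoke
a response from all the others.

Two methods are available for closed-loop equilibria. The first one relies on regularity that is uniform in $N$.
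Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} use a smooth solution of the master equation, which they construct
under a monotonicity condition. Quadratic Hamiltonians are treated under related monotonicity conditions
in \cite{CR} and \cite{JM}. For linear-quadratic potential games see \cite{CD}.
The second method is the compactness argument of Lacker \cite{Lacker20}. It was extended to common noise by Lacker and
Le Flem \cite{LLF} and to interactions through controls by Djete \cite{Djete}.
These papers need neither monotonicity nor uniqueness, and they are the closest to ours.
They assume a compact control set, a bounded drift and a nondegenerate individual noise.
As far as we know, without structural conditions the problem {\bf (C)} has been open even for
the model $dX^i=\alpha^i\,dt+dW^i$ with the cost $|\alpha^i|^2/2$ and bounded continuous couplings.
Besides unbounded controls, we allow degenerate diffusion matrices and coefficients of arbitrary growth.
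On the other hand, unlike \cite{Lacker20}, we take the drift affine in the control and locally one-sided Lipschitz in $x$.

To allow coefficients of arbitrary growth, we adapt two estimates from the existence theorem of Shaposhnikov and Shatilovich \cite{SS}, which does not deal with
$N$-player games. In that paper a Lyapunov inequality containing the Legendre transform $h^*$, together with a comparison with a constant
control, bounds the integral of $h(|v|)$. Optimality is then passed to the limit by transferring a competing control
to the approximating problems, with the help of the doubling of variables and a logarithmic test function.
We show that the first of these estimates can be restarted at any stopping time, and that in this form it limits the
reaction of the other players.

The reason is as follows. In \cite{Lacker20} and \cite{LLF} the Girsanov densities of $N$ unilateral deviations are orthogonal
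martingales bounded in $L^2$, so their average tends to one. (A similar principle is known in economics, see \cite{FLP}.)
For unbounded controls the $L^2$ bound is lost. What is needed instead is a bound for the energy of the equilibrium control
\emph{under the law produced by a deviation}. We derive it from the Nash inequality in Lemma~\ref{lem5}.
The iteration in that lemma is modelled on the theory of BMO martingales \cite{Kazamaki}, which Horst and Sato \cite{HS}
use to prove existence of mean field equilibria with unbounded controls.
The role of quadratic growth for a single controller was discovered by Delbaen, Hu and Bao \cite{DHB}
in their work on superquadratic backward equations.

In our counterexamples each player has an account, which is a continuation value in the sense of Sannikov \cite{Sannikov},
and must pay it off by wasting effort. The use of a very rare and very severe punishment in the second example is an idea of Mirrlees \cite{Mirrlees}.
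For ergodic costs, where deviations are detected by long observation, additional limits were
found by Cardaliaguet and Rainer \cite{CRainer}. Our horizon is finite.

Section 2 contains the definitions, the main results and examples. Section 3 collects the auxiliary results, and
the main results are proved in Section 4.

\section{\sc Main results}

Fix $T>0$, a nonempty closed convex set $U\subset\R^m$ and a point $u_0\in U$.
Let $V\in C^2(\R^d)$ and $V_0\in C(\R^d)$ satisfy
$$
V\ge1,\quad V_0\ge 1,\quad \lim_{|x|\to\infty}V(x)=+\infty,\quad \lim_{|x|\to\infty}V_0(x)/V(x)=0.
$$
The space $\Pp(S)$ of probability measures on a Polish space $S$ carries the weak topology. Put
$$
\Pp_R=\Bigl\{\mu\in\Pp(\R^d)\colon\int V\,d\mu\le R\Bigr\},\qquad \Pp_V=\bigcup_{R>0}\Pp_R.
$$
Each $\Pp_R$ is compact. The initial distribution $\nu$ belongs to $\Pp_V$.
Throughout the paper $h$ is a convex strictly increasing function on $[0,+\infty)$ with $h(0)=0$ and $h(r)/r\to\infty$
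as $r\to\infty$, and $h^*(p)=\sup_{r\ge0}(pr-h(r))$.

The coefficients $b$, $\Sigma$, $\Sigma_0$ are defined on $\R^d\times[0,T]\times\Pp_V$ and take values in
$\R^d$, $\R^{d\times m}$, $\R^{d\times m_0}$. Write
$$
L_\mu\psi=\tfrac12\,{\rm tr}\bigl((\Sigma\Sigma^\top+\Sigma_0\Sigma_0^\top)D^2\psi\bigr)+\langle b,\nabla\psi\rangle .
$$

\vspace*{0.2cm}

{\bf (H1) (Local conditions)} For every $R$ the coefficients are continuous on $\R^d\times[0,T]\times\Pp_R$, and there is
$C_R$ such that for $|x|,|y|\le R$, $t\in[0,T]$ and $\mu\in\Pp_R$
\begin{gather*}
\langle b(x,t,\mu)-b(y,t,\mu),x-y\rangle\le C_R|x-y|^2,\\
\|\Sigma(x,t,\mu)-\Sigma(y,t,\mu)\|+\|\Sigma_0(x,t,\mu)-\Sigma_0(y,t,\mu)\|\le C_R|x-y|.
\end{gather*}

{\bf (H2) (Lyapunov condition)} There is $C_L>0$ such that for all $x$, $t$, $\mu$
$$
L_\mu V(x,t)+h^*\bigl(|\Sigma^\top(x,t,\mu)\nabla V(x)|\bigr)\le C_LV(x).
$$

{\bf (H3) (Costs)} For every $R$ the functions $f$ and $g$ are continuous on $U\times\R^d\times[0,T]\times\Pp_R$ and
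$\R^d\times\Pp_R$. The function $f$ is convex in $u$, and there is $C_f>0$ such that
$$
h(|u|)-C_fV_0(x)\le f(u,x,t,\mu)\le C_f\bigl(h(|u|)+V_0(x)\bigr),\qquad |g(x,\mu)|\le C_fV_0(x).
$$

{\bf (H4) (Quadratic growth)} $\ \liminf_{r\to\infty}h(r)/r^2>0$.

\vspace*{0.2cm}

We define the $N$-player game in the usual weak formulation. Let $(\Omega^N,\F^N_t,P^N_0)$ be any filtered probability space
that satisfies the usual conditions and carries a standard Brownian motion $(Y^1,\dots,Y^N,B)$, independent $\F^N_0$-measurable vectors
$\xi^i$ with law $\nu$, and continuous adapted processes $X^i$ such that
$$
dX^i_t=b(X^i_t,t,\mu^N_t)\,dt+\Sigma(X^i_t,t,\mu^N_t)\,dY^i_t+\Sigma_0(X^i_t,t,\mu^N_t)\,dB_t,\qquad X^i_0=\xi^i.
$$
The filtration describes what the players observe, and it may include additional public signals.
A \emph{strategy} is a progressively measurable $U$-valued process whose paths belong to $L^2[0,T]$ almost surely.
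Let $\Ex$ denote the stochastic exponential. A profile of strategies $\alpha=(\alpha^1,\dots,\alpha^N)$ is \emph{feasible} if
$$
P^\alpha=\Ex\Bigl(\sum_{i}\int\langle\alpha^i,dY^i\rangle\Bigr)_T\cdot P^N_0
$$
is a probability measure. Under $P^\alpha$ the equations \eqref{eN} hold with $W^i_t=Y^i_t-\int_0^t\alpha^i_s\,ds$.
If $\int_0^Th(|\alpha^i_t|)\,dt$ is $P^\alpha$-integrable, then $J_i(\alpha)$ is given by \eqref{cN} with the expectation under $P^\alpha$,
and it is finite by Lemma~\ref{lem1}. Otherwise $J_i(\alpha)=+\infty$.
We write $(\beta,\alpha^{-i})$ for the profile in which $\alpha^i$ is replaced by $\beta$.
The other strategies remain the same functions of the observed history, so the other players do react to this change.

A \emph{switch} of $\alpha^i$ is a strategy that equals $\alpha^i$ up to a stopping time and equals a bounded strategy afterwards.
A feasible profile $\alpha$ is an \emph{$\eps$-equilibrium} if, for every $i$, each switch of $\alpha^i$ gives a feasible profile and
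$$
J_i(\alpha)\le J_i(\beta,\alpha^{-i})+\eps\quad\hbox{whenever $(\beta,\alpha^{-i})$ is feasible.}
$$
The feasibility requirements hold automatically if the strategies are bounded for each fixed $N$.

A \emph{basis} for the mean field game is a probability space with filtrations $\G_t\subset\F_t$, a random vector $\xi$,
processes $W$, $B$ and a continuous $\Pp(\R^d)$-valued process $\mu$ such that

{\bf (B1)} $(W,B)$ is a standard $\F_t$-Brownian motion, $\xi$ is $\F_0$-measurable with law $\nu$, the processes $B$ and $\mu$ are
$\G_t$-adapted, and $\sup_t\int V\,d\mu_t<\infty$ almost surely;

{\bf (B2)} $\xi$ is independent of $\G_T$, and $W$ is a Brownian motion for the filtration $\F_t\vee\G_T$;

{\bf (B3)} $\F_t$ and $\G_T$ are conditionally independent given $\G_t$.

Here $\G_t$ is the public information, and (B2), (B3) are the independence and compatibility conditions of \cite{CDL}.
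A \emph{control} is an $\F_t$-progressively measurable $U$-valued process $v$ with $\E\int_0^Th(|v_t|)\,dt<\infty$.
It determines a unique solution $X^v$ of \eqref{e1} (see Remark~\ref{r1}) and the cost \eqref{c1}.
A \emph{weak equilibrium} is a basis with a control $u$ such that
$$
\mu_t={\rm Law}(X^u_t\mid\G_T)\ \hbox{ for all } t,\qquad J(u)\le J(v)\ \hbox{ for all controls } v.
$$

\begin{theorem}\label{th1}
Suppose that {\rm (H1)--(H4)} hold. For every $N$ let $\alpha^N$ be an $\eps_N$-equilibrium of the $N$-player game, where $\eps_N\to0$. Then

{\rm (i)} the laws of $(B,\mu^N)$ under $P^{\alpha^N}$ are tight on $C([0,T],\R^{m_0}\times\Pp(\R^d))$;

{\rm (ii)} every subsequence has a further subsequence along which these laws converge to the law of $(B,\mu)$ in a weak equilibrium;

{\rm (iii)} along this subsequence $N^{-1}\sum_iJ_i(\alpha^N)$ tends to the cost $J(u)$ of that equilibrium.
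\end{theorem}

The proof uses the Nash inequality only for switches. The next statement concerns the Nash system with the quadratic Hamiltonian.
It requires no estimate that is uniform in $N$.

\begin{corollary}\label{cor1}
Let $f_0$ and $g$ be bounded continuous functions on $\R^d\times\Pp(\R^d)$, let $\sigma_0\ge0$, and let $\nu$ have a finite second moment.
For each $N$ let $w^1,\dots,w^N$ be bounded classical solutions with bounded gradients of the system
\begin{multline*}
-\partial_tw^i-\frac12\sum_j\Delta_{x_j}w^i-\frac{\sigma_0^2}{2}\sum_{j,l}{\rm tr}\,D^2_{x_jx_l}w^i
+\frac12|\nabla_{x_i}w^i|^2\\
+\sum_{j\ne i}\langle\nabla_{x_j}w^j,\nabla_{x_j}w^i\rangle=f_0(x_i,\mu_x),\qquad w^i(x,T)=g(x_i,\mu_x),
\end{multline*}
where $\mu_x=N^{-1}\sum_j\delta_{x_j}$. Then the conclusions of Theorem~\ref{th1} hold for the strategies
$\alpha^i_t=-\nabla_{x_i}w^i(X^1_t,\dots,X^N_t,t)$ in the game with
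$$
U=\R^d,\quad b=0,\quad\Sigma=I,\quad\Sigma_0=\sigma_0I,\quad f=|u|^2/2+f_0.
$$
If the law of $(B,\mu)$ is the same in all weak equilibria, then the whole sequence $(B,\mu^N)$ converges in law.
\end{corollary}

Our second theorem shows that neither (H4) nor the uniformity in $\mu$ of the bounds in (H3) can be dropped.

\begin{theorem}\label{th2}
Let $d=m=1$, $U=\R$, $b=0$, $\Sigma=1$, $\Sigma_0=0$, $\nu=\delta_0$, $f=h(|u|)$ and $g(x,\mu)=\int\chi\,d\mu$. Consider two cases:

{\rm (i)} $h$ is any function for which {\rm (H4)} fails, and $\chi(y)=-c\tanh y$ with a suitable $c>0$;

{\rm (ii)} $h(r)=r^2/2$ and $\chi(y)=-y$.

\noindent In both cases every weak equilibrium has the flow $\mu_t=\mathcal N(0,t)$. Nevertheless there are $\eps_N$-equilibria with
$\eps_N\to0$, whose strategies are bounded for each $N$, such that $\mu^N$ converges in probability to a deterministic flow
that has a positive mean for every $t>0$.
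\end{theorem}

In case (i) the conditions (H1)--(H3) hold with $V=\sqrt{1+x^2}$ and $V_0=1$.
Thus, for a given $h$, the conclusion of Theorem~\ref{th1} holds for all games satisfying (H1)--(H3) if and only if $h$ satisfies (H4).
In case (ii) take $V=1+x^2$ and $V_0=1+|x|$. Then all the conditions hold, except that $|g|$ is bounded only by $\int V_0\,d\mu$.
Growth of this kind is allowed in the existence theorem of \cite{SS} and in the open-loop limit theorem of \cite{Lacker16}.
Both games are monotone in the sense of Lasry and Lions.
The equilibria of Theorem~\ref{th2} are approximate and depend on the history.
We do not decide whether exact Markov equilibria converge when (H4) fails.

We finish this section with two examples.

\begin{example}\label{ex1}\rm
Let $\Sigma$ and $\Sigma_0$ be constant, let $\Sigma$ be invertible, and let $b$ be bounded and satisfy (H1).
Then (H2) holds with $V=\sqrt{1+|x|^2}$ for every $h$. One may take for $\F^N_t$ the filtration of $(X,B)$, where $X=(X^1,\dots,X^N)$.
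The strategies are then the usual path-dependent feedbacks.

Theorem~\ref{th1} also applies if the players observe only $X$.
Indeed, let a bounded profile depend only on the history of $X$ and satisfy the Nash inequality for bounded deviations of the same kind.
Take any bounded strategy $\beta$ and replace it by its optional projection on the filtration of $X$ under $P^{(\beta,\alpha^{-i})}$.
The law of $X$ does not change, by weak uniqueness for a bounded drift and a constant nondegenerate diffusion matrix.
The cost does not increase, by Jensen's inequality. So the Nash inequality holds for all switches.
\end{example}

\begin{example}\label{ex2}\rm
Let $x=(y,p)\in\R^m\times\R^m$ and consider the control of acceleration
$$
dy_t=p_t\,dt,\qquad dp_t=\bigl(-\nabla\Phi(y_t)+b_0(y_t,p_t,\mu_t)+v_t\bigr)\,dt+dW_t+\sigma_0\,dB_t .
$$
Here $\Phi\in C^2(\R^m)$ is nonnegative and tends to infinity at an arbitrary rate, and $b_0$ is bounded, continuous and Lipschitz in $x$ uniformly in $\mu$.
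For $h(r)=r^2/2$ and $V=1+\Phi(y)+|p|^2/2$ we have
$$
L_\mu V+h^*(|\Sigma^\top\nabla V|)=\langle b_0,p\rangle+\frac{m(1+\sigma_0^2)}{2}+\frac{|p|^2}{2}\le C_LV .
$$
Hence (H1), (H2) and (H4) hold.
\end{example}

\section{\sc Auxiliary results}

In this section (H1)--(H4) are in force. The letter $C$ denotes constants that do not depend on $N$.
Stochastic integrals and exit times are taken with respect to the usual augmentation of the filtration.
We begin with three known facts.

\begin{remark}\label{r1}\rm
Consider an It\^o equation whose drift $a(x,t,\omega)$ and diffusion coefficient $s(x,t,\omega)$ are progressively measurable and continuous in $x$.
Suppose that
$$
|a|+\|s\|^2\le K_t,\qquad 2\langle a(x)-a(y),x-y\rangle+\|s(x)-s(y)\|^2\le K_t|x-y|^2,
$$
where $K$ is progressively measurable and $\int_0^TK_t\,dt<\infty$ almost surely.
By Krylov's theorem the equation has a unique solution, which is the limit in probability of the Euler approximations
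(see \cite[Theorem 3.1.1]{LR} and its proof).

Under (B1) and (H1) this applies to \eqref{e1} once the coefficients are multiplied by a nonnegative smooth function of $x$ with compact support.
The proof of \eqref{max} below, applied up to the exit time from a ball, excludes explosion.
Therefore $X^v$ exists and is pathwise unique. It is a measurable function of $(\xi,W,B,\mu,v)$, and $J(v)$ depends only on
the joint law of these data.
\end{remark}

\begin{remark}\label{r2}\rm
Let $(H^n,I^n)$ be continuous adapted processes that converge in law to $(H,I)$. Suppose that $I^n$ is the sum of a continuous martingale and a continuous
process of finite variation, and that the expected quadratic variation of the first and the expected total variation of the second are bounded in $n$.
Then $(H^n,I^n,\int H^n\,dI^n)$ converges in law to $(H,I,\int H\,dI)$, see \cite[Theorem 2.2]{KP}.
\end{remark}

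\begin{remark}\label{r3}\rm
Let $\tau\le\tau'$ be stopping times and let $M$ be a continuous local martingale with $\langle M\rangle_{\tau'}-\langle M\rangle_\tau\le c$.
The identity $\Ex(M)^2=\Ex(2M)e^{\langle M\rangle}$ gives
$$
\E\bigl[(\Ex(M)_{\tau'}/\Ex(M)_\tau)^2\mid\F_\tau\bigr]\le e^c .
$$
\end{remark}

The first lemma is a conditional form of the a priori estimate in \cite[Lemma 3.1]{SS}.

\begin{lemma}\label{lem1}
Let $X$ solve \eqref{e1} on some filtered space, where $\xi$ has law $\nu$, $\mu$ is a progressively measurable $\Pp_V$-valued process,
and $v$ is a progressively measurable $\R^m$-valued process with $\E\int_0^Th(|v_t|)\,dt<\infty$.
For stopping times $\tau\le\tau'\le T$ and $F\in\F_\tau$ put
$$
\mathcal V=\E[1_FV(X_\tau)],\qquad \mathcal K=\E\Bigl[1_F\int_\tau^Th(|v_t|)\,dt\Bigr].
$$
Then
\begin{gather}
\E[1_FV(X_{\tau'})]\le e^{C_LT}(\mathcal V+\mathcal K),\label{lyap}\\
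P\bigl(\sup_tV(X_t)\ge R\bigr)\le \frac{e^{C_LT}}{R}\Bigl(\int V\,d\nu+\E\int_0^Th(|v_t|)\,dt\Bigr).\label{max}
\end{gather}
If $v$ takes values in $U$, then, with a constant $C$ depending only on the data,
\begin{equation}\label{cost}
\frac12\mathcal K-C\mathcal V\le
\E\Bigl[1_F\Bigl(\int_\tau^Tf(v_t,X_t,t,\mu_t)\,dt+g(X_T,\mu_T)\Bigr)\Bigr]\le C(\mathcal V+\mathcal K).
\end{equation}
\end{lemma}

\begin{proof}
We have $\langle\Sigma v,\nabla V\rangle\le h(|v|)+h^*(|\Sigma^\top\nabla V|)$. By (H2) and It\^o's formula,
$$
e^{-C_Lt}V(X_t)-\int_0^th(|v_s|)\,ds
$$
is a local supermartingale. It has an integrable lower bound, so it is a supermartingale, and \eqref{lyap} follows by optional stopping.
Taking $\tau=0$ and $\tau'=\inf\{t\colon V(X_t)\ge R\}\wedge T$ gives \eqref{max}.

For every $\delta>0$ there is $C_\delta$ with $V_0\le\delta V+C_\delta$. Apply \eqref{lyap} with $\tau'=t\vee\tau$ and use $P(F)\le\mathcal V$. This gives
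$$
\E\Bigl[1_F\Bigl(\int_\tau^TV_0(X_t)\,dt+V_0(X_T)\Bigr)\Bigr]\le(T+1)\bigl(\delta e^{C_LT}(\mathcal V+\mathcal K)+C_\delta\mathcal V\bigr).
$$
Choose $\delta$ so that $C_f(T+1)\delta e^{C_LT}=1/2$. Then \eqref{cost} follows from (H3).
\end{proof}

We shall use the following consequence several times. If $\E\int_0^Th(|v_t|)\,dt$ is bounded over a family of solutions, then so is $\sup_t\E V(X_t)$.
Hence the variables $V_0(X_t)$ are uniformly integrable over this family and over $t\in[0,T]$.

In the next lemma we double the variables as in \cite[Lemma 3.4]{SS}. With the logarithmic test function
no exponential moments of the control are needed.

\begin{lemma}\label{lem2}
Let $v^n$ and $v$ be controls on one basis. Suppose that $v^n\to v$ in measure on $[0,T]\times\Omega$ and that the functions $h(|v^n|)$
have a common integrable majorant. Then $J(v^n)\to J(v)$.
\end{lemma}

\begin{proof}
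By dominated convergence $\E\int_0^T|v^n_t-v_t|\,dt\to0$. Put $\Delta=X^{v^n}-X^v$. Let $\rho$ be the first time at which one of
$|X^{v^n}_t|$, $|X^v_t|$, $\int V\,d\mu_t$ exceeds $R$, and let $\rho=T$ if there is no such time. By \eqref{max} and (B1),
$\sup_nP(\rho<T)\to0$ as $R\to\infty$.

Apply It\^o's formula to $\ln(1+|\Delta_t|^2/\delta)$. We discard the term with the second derivative of the logarithm, which is nonpositive, and write
$$
\Sigma(X^{v^n})v^n-\Sigma(X^v)v=\bigl(\Sigma(X^{v^n})-\Sigma(X^v)\bigr)v+\Sigma(X^{v^n})(v^n-v).
$$
By (H1), for $t<\rho$ the drift is at most
$$
C(R)\,\frac{(1+|v_t|)|\Delta_t|^2+|\Delta_t|\,|v^n_t-v_t|}{\delta+|\Delta_t|^2}\le C(R)\bigl(1+|v_t|+\delta^{-1/2}|v^n_t-v_t|\bigr).
$$
Stopping also when $|\Delta|$ reaches $\eta>0$, we obtain
$$
P\bigl(\sup_{t\le\rho}|\Delta_t|\ge\eta\bigr)\ln(1+\eta^2/\delta)\le C(R)\,\E\int_0^T\bigl(1+|v_t|+\delta^{-1/2}|v^n_t-v_t|\bigr)\,dt.
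$$
Let $n\to\infty$, then $\delta\to0$, then $R\to\infty$. It follows that $\sup_t|\Delta_t|\to0$ in probability.
So the running and terminal costs converge in measure. They are uniformly integrable by (H3) and Lemma~\ref{lem1}.
\end{proof}

Suppose that each $\G_t$ is generated by a random element $\ee_t$ of a Polish space. We call a control \emph{elementary} if
\begin{equation}\label{elem}
v_t=\varphi_j(\xi,W_{\cdot\wedge t_j},\ee_{t_j})\quad\hbox{for } t\in(t_j,t_{j+1}],
\end{equation}
where $0=t_0<\dots<t_n=T$ and the $\varphi_j$ are bounded continuous mappings with values in $U$.
Approximation results of the following type go back to \cite{CDL} and \cite{Lacker16}.

\begin{lemma}\label{lem3}
The infimum of $J$ over all controls equals its infimum over elementary controls.
\end{lemma}

\begin{proof}
Given a control, replace it by $u_0$ where it is large. Next, on each interval of a fine uniform partition replace it by its average over
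the preceding interval (by $u_0$ on the first one). Finally round these values to a finite set $U'\subset U$.
By Lemma~\ref{lem2} these steps change the cost arbitrarily little. So it suffices to consider a control that equals
an $\F_{t_j}$-measurable variable $v_j\in U'$ on $(t_j,t_{j+1}]$, $0\le j<n$.

Put $\Hh_t=\G_t\vee\sigma(\xi,W_{\cdot\wedge t})$. For a bounded $\F_t$-measurable $\zeta$, conditions (B2) and (B3) give in turn
$$
\E[\zeta\mid\Hh_T]=\E[\zeta\mid\Hh_t\vee\G_T]=\E[\zeta\mid\Hh_t].
$$
Thus $\F_t$ and $\Hh_T$ are conditionally independent given $\Hh_t$.

Regard $a=(a_0,\dots,a_{n-1})\in(U')^n$ as a deterministic control, and let $C_n(a)$ be the corresponding random variable under the expectation in \eqref{c1}.
It is integrable and $\Hh_T$-measurable. Pathwise uniqueness, applied on the successive intervals, shows that $X^v=X^a$ on $\{v=a\}$.
Hence $J(v)=\E\,C_n(v_0,\dots,v_{n-1})$. Define backwards
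$$
C_j(a_0,\dots,a_{j-1})=\min_{a_j\in U'}\E\bigl[C_{j+1}(a_0,\dots,a_j)\mid\Hh_{t_j}\bigr].
$$
These conditional expectations do not change if $\Hh_{t_j}$ is replaced by $\F_{t_j}$. Therefore
$$
\E\,C_{j+1}(v_0,\dots,v_j)\ge\E\,C_j(v_0,\dots,v_{j-1})
$$
for every $j$, and $J(v)\ge\E\,C_0$. Equality holds for the control that picks a minimizer at every step.
That control has the form \eqref{elem} with Borel mappings $\varphi_j$ into $U'$.
Approximate them in probability by continuous mappings into the convex hull of $U'$ and apply Lemma~\ref{lem2} once more.
\end{proof}

Let $\mathcal C=C([0,T],\R^d\times\R^m\times\R^m)$. For $\mm\in\Pp(\mathcal C)$ denote by $\mm_t$ the image of $\mm$ under
$z\mapsto z_{\cdot\wedge t}$, and by $\mu_t$ the law of the $\R^d$-component at time $t$.
Both $\mm_t$ and the curve $(\mu_t)_{t\in[0,T]}$ depend continuously on $\mm$.

\begin{lemma}\label{lem4}
For every $n$ let a filtered space carry a Brownian motion $(W^n,B^n)$, a random measure $\mm^n\in\Pp(\mathcal C)$ such that $\mm^n_t$ is adapted,
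a control $v^n$, and a solution $X^n$ of \eqref{e1} with these data and with initial law $\nu$.
Suppose that $\sup_n\E\int_0^Th(|v^n_t|)\,dt<\infty$ and that the variables $R_n=\sup_t\int V\,d\mu^n_t$ are tight.
Put $Z^n=(X^n,W^n,\int_0^\cdot v^n_s\,ds)$.

{\rm (i)} The laws of $Z^n$ are tight.

{\rm (ii)} Let $(Z^n,B^n,\mm^n)$ converge in law to $(Z,B,\mm)$, where $Z=(X,W,A)$. Put
\begin{equation}\label{filt}
\xi=X_0,\qquad\ee_t=(B_{\cdot\wedge t},\mm_t),\qquad\G_t=\sigma(\ee_t),\qquad\F_t=\sigma(Z_{\cdot\wedge t},\ee_t).
\end{equation}
Then {\rm (B1)} holds, $A_t=\int_0^tv_s\,ds$ for a control $v$, $X=X^v$, and $J(v)\le\liminf_nJ(v^n)$.

{\rm (iii)} If in addition the $v^n$ are uniformly bounded and constant on the intervals of a fixed partition, then $J(v^n)\to J(v)$.
\end{lemma}

\begin{proof}
By (H4) the numbers $\E\int_0^T|v^n_t|^2\,dt$ are bounded. So the $1/2$-H\"older norms of $\int_0^\cdot v^n_s\,ds$ are tight.
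Stop $X^n$ when $V(X^n_t)$ or $\int V\,d\mu^n_t$ exceeds $R$. By \eqref{max} and the tightness of $R_n$, this happens with a probability
that is small for large $R$, uniformly in $n$. Before that time the coefficients are bounded.
Hence the drift parts of the stopped processes have tight $1/2$-H\"older norms, and the martingale parts are tight by Kolmogorov's criterion. This proves (i).

In (ii) and (iii) we may pass to subsequences. By Skorokhod's theorem we may then assume that $(Z^n,B^n,\mm^n,R_n)$ converges almost surely.
For almost every $\omega$ all the measures $\mu^n_t$ and $\mu_t$ lie in one set $\Pp_R$.
The independence of the increments of $(W^n,B^n)$ after time $t$ from $(Z^n_{\cdot\wedge t},B^n_{\cdot\wedge t},\mm^n_t)$ passes to the limit. This gives (B1).

By (H3) and Fatou's lemma, $\ell=\liminf_n\int_0^Tf(v^n_t,X^n_t,t,\mu^n_t)\,dt$ is finite almost surely. Fix such an $\omega$ and a subsequence on which $\ell$ is attained.
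Along it $v^n$ is bounded in $L^2[0,T]$. Along a further subsequence the measures $\delta_{v^n_t}(du)\,dt$ converge weakly to a measure $\Pi_t(du)\,dt$ on $U\times[0,T]$,
and uniform integrability gives
$$
A_t=\int_0^tv_s\,ds,\qquad v_s=\int_Uu\,\Pi_s(du)\in U.
$$
The curves $(X^n_t,\mu^n_t)$ converge uniformly within a compact set, over which $f$ is continuous and bounded below.
Together with Jensen's inequality this yields
$$
\ell\ge\int_0^T\int_Uf(u,X_t,t,\mu_t)\,\Pi_t(du)\,dt\ge\int_0^Tf(v_t,X_t,t,\mu_t)\,dt .
$$
We define $v_t$ as the left derivative of $A$ when it exists and belongs to $U$, and as $u_0$ otherwise. This version is progressively measurable.
Now apply Fatou's lemma to the integrals of $f+C_fV_0\ge h\ge0$. The terms with $V_0$ and $g$ converge in mean by uniform integrability.
We obtain that $v$ is a control and that the expectation \eqref{c1} is at most $\liminf_nJ(v^n)$.

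By (H1) the processes $(b,\Sigma,\Sigma_0)(X^n_t,t,\mu^n_t)$ converge uniformly in $t$. Apply Remark~\ref{r2} to them, jointly with $X^n$, and to
$I^n_t=(t,W^n_t+\int_0^tv^n_s\,ds,B^n_t)$. It shows that $X$ solves \eqref{e1}, so $X=X^v$.

In case (iii) the values of $v^n$ are difference quotients of $\int_0^\cdot v^n_s\,ds$, so they converge almost surely.
The costs converge by continuity and uniform integrability.
\end{proof}

For the rest of this section let $\alpha^N=(\alpha^1,\dots,\alpha^N)$ be as in Theorem~\ref{th1}. Write $P^N=P^{\alpha^N}$, let $\E^N$ be the
corresponding expectation, and put $W^k=Y^k-\int_0^\cdot\alpha^k_s\,ds$.
We compare $\alpha^k$ with the constant strategy $u_0$ and use \eqref{cost} with $\tau=0$ for both profiles. This shows that $J_k(\alpha^N)$ is finite and
\begin{equation}\label{apr}
\sup_N\max_{k\le N}\E^N\int_0^Th(|\alpha^k_t|)\,dt<\infty .
\end{equation}

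For a bounded progressively measurable $\R^m$-valued process $\gamma$ put
$$
D^{k,\gamma}_t=\Ex\Bigl(\int\langle\gamma-\alpha^k,dW^k\rangle\Bigr)_t,\qquad Q^{k,\gamma}=D^{k,\gamma}_T\cdot P^N .
$$
If $\gamma$ takes values in $U$, then $Q^{k,\gamma}=P^{(\gamma,\alpha^{-k})}$. In general $Q^{k,\gamma}$ is obtained from $P^{(u_0,\alpha^{-k})}$
by a Girsanov transformation with the bounded integrand $\gamma-u_0$. So it is a probability measure equivalent to $P^N$, and $D^{k,\gamma}$ is a $P^N$-martingale.
Under $Q^{k,\gamma}$ the process $X^k$ solves \eqref{e1} with $v=\gamma$.

The next lemma is the main step of the proof. The estimate \eqref{apr} alone does not imply it, since \eqref{apr} also holds in the example of Theorem~\ref{th2}(ii).

\begin{lemma}\label{lem5}
For every $\Gamma>0$
$$
\lim_{M\to\infty}\ \limsup_{N\to\infty}\ \sup_{k\le N,\ |\gamma|\le\Gamma}Q^{k,\gamma}\Bigl(\int_0^T|\alpha^k_t|^2\,dt>M\Bigr)=0 .
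$$
\end{lemma}

\begin{proof}
Fix $k$ and $\gamma$, and write $Q=Q^{k,\gamma}$ and $D=D^{k,\gamma}$. Let $R\ge1$. For a number $\Lambda>0$ to be chosen below, put
$$
\rho=\inf\{t\colon V(X^k_t)\ge R\}\wedge T,\qquad
\tau_j=\inf\Bigl\{t\colon\int_0^t|\alpha^k_s|^2\,ds\ge j\Lambda\Bigr\}\wedge T,\quad j\ge0,
$$
$$
E_j=\{\tau_j<\rho\},\qquad F_j=E_j\cap\bigl\{P^N(E_{j+1}\mid\F^N_{\tau_j})>1/2\bigr\}.
$$
The events $E_j$ decrease, and $E_j,F_j\in\F^N_{\tau_j}$.

\vspace*{0.1cm}

{\bf I. (The events $F_j$ are rare in equilibrium)}

\vspace*{0.1cm}

Let player $k$ switch to $u_0$ at time $\tau_j$ on the event $F_j$ and keep $\alpha^k$ otherwise. Denote the resulting measure by $P'$.
It coincides with $P^N$ on $\F^N_{\tau_j}$ and on all measurable subsets of the complement of $F_j$.
So the costs paid before $\tau_j$ or outside $F_j$ cancel in the Nash inequality, and only the costs paid on $F_j$ after $\tau_j$ remain.
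We estimate them by \eqref{cost}, from below under $P^N$ and from above under $P'$.
The upper bound holds however the other players respond, because Lemma~\ref{lem1} is uniform in the flow.
Since $V(X^k_{\tau_j})\le R$ on $F_j$, we get
$$
\frac12\,\E^N\Bigl[1_{F_j}\int_{\tau_j}^Th(|\alpha^k_t|)\,dt\Bigr]-CR\,P^N(F_j)\le C\bigl(R+Th(|u_0|)\bigr)P^N(F_j)+\eps_N .
$$
By (H4) we have $r^2\le C(1+h(r))$. On $E_{j+1}$ the integral of $|\alpha^k|^2$ over $[\tau_j,T]$ is at least $\Lambda$. By the definition of $F_j$,
$$
\frac{\Lambda}{2}P^N(F_j)\le\E^N\Bigl[1_{F_j}\int_{\tau_j}^T|\alpha^k_t|^2\,dt\Bigr]\le C_1\bigl(R\,P^N(F_j)+\eps_N\bigr),
$$
where $C_1$ depends only on the data. Choose $\Lambda=2C_1(R+1)$. Then
\begin{equation}\label{rare}
P^N(F_j)\le\eps_N\quad\hbox{for all } j.
\end{equation}

\vspace*{0.1cm}

{\bf II. (The change of measure on one interval)}

\vspace*{0.1cm}

The integral of $|\gamma-\alpha^k|^2$ over $[\tau_j,\tau_{j+1}]$ is at most $c=2\Lambda+2T\Gamma^2$.
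Remark~\ref{r3}, the estimate \eqref{rare} and the Cauchy--Schwarz inequality give
$$
Q(F_j)=\E^N[D_{\tau_j}1_{F_j}]\le(e^{jc}\eps_N)^{1/2}.
$$
Under $Q$ the process $1/D$ is the stochastic exponential of the integral of $\alpha^k-\gamma$ with respect to the Brownian motion $Y^k-\int_0^\cdot\gamma_s\,ds$.
By Bayes' formula and Remark~\ref{r3}, on $E_j\setminus F_j$ we have
$$
\frac14\le P^N(E_{j+1}^c\mid\F^N_{\tau_j})^2
=\Bigl(\E^Q\Bigl[1_{E_{j+1}^c}\frac{D_{\tau_j}}{D_{\tau_{j+1}}}\Bigm|\F^N_{\tau_j}\Bigr]\Bigr)^2
\le e^c\,Q(E_{j+1}^c\mid\F^N_{\tau_j}).
$$
With $\kappa=e^{-c}/4$ it follows that
$$
Q(E_{j+1})\le(1-\kappa)Q(E_j)+(e^{jc}\eps_N)^{1/2}.
$$

\vspace*{0.1cm}

{\bf III. (Iteration)}

\vspace*{0.1cm}

By \eqref{max} we have $Q(\rho<T)\le C(\Gamma)/R$. If the integral of $|\alpha^k|^2$ over $[0,T]$ exceeds $n\Lambda$, then $E_n$ occurs or $\rho<T$. Therefore
$$
Q\Bigl(\int_0^T|\alpha^k_t|^2\,dt>n\Lambda\Bigr)\le(1-\kappa)^n+n(e^{nc}\eps_N)^{1/2}+\frac{C(\Gamma)}{R}.
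$$
The right-hand side does not depend on $k$ or $\gamma$. Let $N\to\infty$, then $n\to\infty$, and then $R\to\infty$.
\end{proof}

We can now carry out the averaging argument of \cite{Lacker20} and \cite{LLF}.

\begin{lemma}\label{lem6}
Let $\psi$ be a bounded Borel function on $\R^d$. For every $N$ let $\gamma^1,\dots,\gamma^N$ be progressively measurable processes bounded by one constant $\Gamma$. Then
$$
\lim_{N\to\infty}\E^N\Bigl|\frac1N\sum_{k=1}^N\psi(\xi^k)D^{k,\gamma^k}_T-\int\psi\,d\nu\Bigr|=0 .
$$
\end{lemma}

\begin{proof}
We may assume that $|\psi|\le1$. Write $D^k=D^{k,\gamma^k}$ and
$$
\sigma_k=\inf\Bigl\{t\colon\int_0^t|\alpha^k_s|^2\,ds>M\Bigr\}\wedge T.
$$
Since $D^k$ is a martingale,
$$
\E^N|D^k_T-D^k_{\sigma_k}|\le\E^N\bigl[(D^k_T+D^k_{\sigma_k})1_{\{\sigma_k<T\}}\bigr]=2Q^{k,\gamma^k}(\sigma_k<T).
$$
By Remark~\ref{r3} the second moments of the martingales $\psi(\xi^k)(D^k_{t\wedge\sigma_k}-1)$ do not exceed $e^{2M+2T\Gamma^2}$.
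These martingales are integrals with respect to different $W^k$, so they are orthogonal.
The vectors $\xi^k$ are independent with law $\nu$ under $P^N$, because $P^N=P^N_0$ on $\F^N_0$.
Hence the expectation in the statement is at most
$$
\frac{1+e^{M+T\Gamma^2}}{\sqrt N}+2\max_kQ^{k,\gamma^k}\Bigl(\int_0^T|\alpha^k_t|^2\,dt>M\Bigr).
$$
It remains to apply Lemma~\ref{lem5}.
\end{proof}

\section{\sc Proofs of Theorem~\ref{th1}, Corollary~\ref{cor1} and Theorem~\ref{th2}}

\begin{proof}[Proof of Theorem~\ref{th1}]
There are four steps.

\vspace*{0.1cm}

{\bf I. (Compactness)}

\vspace*{0.1cm}

Put
$$
Z^k=\Bigl(X^k,W^k,\int_0^\cdot\alpha^k_s\,ds\Bigr),\qquad \mm^N=\frac1N\sum_{k=1}^N\delta_{Z^k},\qquad R_N=\sup_t\int V\,d\mu^N_t .
$$
Apply \eqref{lyap} to every $X^k$ with $\tau=0$ and $\tau'=\inf\{t\colon\int V\,d\mu^N_t\ge R\}\wedge T$, and average over $k$.
By \eqref{apr} this gives $P^N(R_N\ge R)\le C/R$.

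Equip $\{1,\dots,N\}\times\Omega^N$ with the measure $N^{-1}\sum_k\delta_k\otimes P^N$, and let the index $k$ be known at time zero.
Lemma~\ref{lem4} applies to the process $(k,\omega)\mapsto Z^k(\omega)$, whose law is $\E^N\mm^N$. So these laws are tight.
Tightness of the mean measures implies tightness of the laws of $\mm^N$ (see the proof of \cite[Proposition 2.2]{Sznitman}), which proves (i).
From a given subsequence choose a further one along which $(Z^k,B,\mm^N)$ converges in law to some $(Z,B,\mm)$.
All limits below are taken along it.

Define $\xi$, $\ee_t$, $\G_t$, $\F_t$ by \eqref{filt}. By Lemma~\ref{lem4} the condition (B1) holds, $Z=(X^u,W,\int_0^\cdot u_s\,ds)$ for some control $u$, and
\begin{equation}\label{low}
J(u)\le\liminf_N\frac1N\sum_kJ_k(\alpha^N).
\end{equation}

\vspace*{0.1cm}

{\bf II. (Consistency and compatibility)}

\vspace*{0.1cm}

For bounded continuous functions $\Phi$ and $\phi$ the identity
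$$
\E[\Phi(B,\mm)\phi(Z)]=\E\Bigl[\Phi(B,\mm)\int\phi\,d\mm\Bigr]
$$
holds for every $N$, and hence in the limit. Thus $\mm={\rm Law}(Z\mid\G_T)$, and in particular $\mu_t={\rm Law}(X^u_t\mid\G_T)$.
The conditional law of $Z_{\cdot\wedge t}$ given $\G_T$ equals $\mm_t$, which is $\G_t$-measurable. This gives (B3).

By the law of large numbers $\mu_0=\nu$, so $\xi$ is independent of $\G_T$. Let $s<t$ and $y\in\R^m$. The variables
$$
\phi(Z^k_{\cdot\wedge s})\Bigl(e^{i\langle y,W^k_t-W^k_s\rangle}-e^{-|y|^2(t-s)/2}\Bigr),\qquad k=1,\dots,N,
$$
are bounded and orthogonal in $L^2(P^N)$. Their average therefore tends to zero in $L^2$.
Multiply this average by $\Phi(B,\mm^N)$, take expectations and pass to the limit. We find that $W_t-W_s$ is independent of $\F_s\vee\G_T$.
So (B2) holds, and we have constructed a basis.

\vspace*{0.1cm}

{\bf III. (Transfer of a competing control)}

\vspace*{0.1cm}

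Let $v$ be an elementary control \eqref{elem} on this basis. In the $N$-player game define, successively on the intervals $(t_j,t_{j+1}]$,
$$
\beta^k_t=\varphi_j\bigl(\xi^k,\widetilde W^k_{\cdot\wedge t_j},(B_{\cdot\wedge t_j},\mm^N_{t_j})\bigr),\qquad
\widetilde W^k_t=Y^k_t-\int_0^t\beta^k_s\,ds .
$$
Here $\mm^N$ is the same function on $\Omega^N$ as in Step I. The strategies $\beta^k$ are bounded uniformly in $k$ and $N$.
Under $Q^k=P^{(\beta^k,\alpha^{-k})}$ the pair $(\widetilde W^k,B)$ is a Brownian motion, and $X^k$ solves \eqref{e1} with the control $\beta^k$ and the flow $\mu^N$.
We claim that
\begin{equation}\label{dev}
\lim_N\frac1N\sum_kJ_k(\beta^k,\alpha^{-k})=J(v).
\end{equation}

For a deterministic step function $\lambda\colon[0,T]\to\R^m$ put
$$
e_\lambda(w)=\exp\Bigl(\int_0^T\langle\lambda_t,dw_t\rangle-\frac12\int_0^T|\lambda_t|^2\,dt\Bigr).
$$
This is a continuous function of the path $w$, and $e_\lambda(\widetilde W^k)\cdot Q^k=Q^{k,\beta^k+\lambda}$.
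By Lemma~\ref{lem6}, for every bounded continuous $\psi$ and all uniformly bounded random variables $\Phi_N$ on $\Omega^N$,
\begin{equation}\label{ind}
\frac1N\sum_k\E^{Q^k}\bigl[\Phi_N\,\psi(\xi^k)\,e_\lambda(\widetilde W^k)\bigr]-\E^N[\Phi_N]\int\psi\,d\nu\longrightarrow0 .
\end{equation}

Now equip $\{1,\dots,N\}\times\Omega^N$ with the measure $N^{-1}\sum_k\delta_k\otimes Q^k$.
By \eqref{ind} with $\psi=1$ and $\lambda=0$, the variables $R_N$ remain tight and $(B,\mm^N)$ has the same limit law as in Step I.
By Lemma~\ref{lem4} the laws of
$$
\Bigl(X^k,\widetilde W^k,\int_0^\cdot\beta^k_s\,ds,B,\mm^N\Bigr)
$$
are tight. Let $(\widetilde X,\widetilde W,\int_0^\cdot\widetilde v_s\,ds,\widetilde B,\widetilde\mm)$ be any limit point.
By the same lemma $\widetilde X$ solves \eqref{e1} with these data, and along the corresponding subsequence the averages in \eqref{dev} tend to the cost of $\widetilde v$.
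Since the $\varphi_j$ are continuous, $\widetilde v$ is given by \eqref{elem} in terms of $(\widetilde X_0,\widetilde W,\widetilde B,\widetilde\mm)$.

The law of $e_\lambda(\widetilde W^k)$ under $Q^k$ does not depend on $k$ or $N$, so these variables are uniformly integrable.
Passing to the limit in \eqref{ind} with $\Phi_N=\Phi(B,\mm^N)$, we obtain
$$
\E\bigl[\Phi(\widetilde B,\widetilde\mm)\,\psi(\widetilde X_0)\,e_\lambda(\widetilde W)\bigr]=\E[\Phi(B,\mm)]\int\psi\,d\nu .
$$
By uniqueness of Laplace transforms, $\widetilde X_0$, $\widetilde W$ and $(\widetilde B,\widetilde\mm)$ are independent.
By (B2) the same is true of $\xi$, $W$ and $(B,\mm)$. Hence $(\widetilde X_0,\widetilde W,\widetilde B,\widetilde\mm,\widetilde v)$ and
$(\xi,W,B,\mm,v)$ have the same law. By Remark~\ref{r1} the cost of $\widetilde v$ equals $J(v)$. The limit point was arbitrary, so \eqref{dev} is proved.

\vspace*{0.1cm}

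{\bf IV. (Optimality)}

\vspace*{0.1cm}

Average the inequalities $J_k(\alpha^N)\le J_k(\beta^k,\alpha^{-k})+\eps_N$ over $k$. By \eqref{low}, \eqref{dev} and Lemma~\ref{lem3},
$$
J(u)\le\liminf_N\frac1N\sum_kJ_k(\alpha^N)\le\limsup_N\frac1N\sum_kJ_k(\alpha^N)\le\inf_vJ(v)\le J(u),
$$
where the infimum is over all controls. This proves (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
The conditions (H1)--(H4) hold with $h(r)=r^2/2$, $V=1+|x|^2$ and $V_0=1$. For fixed $N$ the strategies $\alpha^i$ are bounded,
so the profile and all its switches are feasible. If $(\beta,\alpha^{-i})$ is feasible and $J_i(\beta,\alpha^{-i})<\infty$, then It\^o's formula for $w^i$ gives
$$
J_i(\beta,\alpha^{-i})=\int w^i(x,0)\,\nu^{\otimes N}(dx)+\frac12\,\E\int_0^T|\beta_t-\alpha^i_t|^2\,dt,
$$
where the expectation is taken under $P^{(\beta,\alpha^{-i})}$. So $\alpha$ is a $0$-equilibrium and Theorem~\ref{th1} applies.
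The last assertion holds because a tight sequence with only one limit point converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
The function $g$ does not depend on $x$, so the only optimal control in the mean field game is $u=0$.
By (B2), every weak equilibrium has $\mu_t={\rm Law}(W_t)$. In the $N$-player game we have $X^i=Y^i$. We construct the equilibria in four steps.

\vspace*{0.1cm}

{\bf I. (The strategies)}

\vspace*{0.1cm}

Let $z(r)>0$ be the right derivative of $h$ at $r>0$. Then
\begin{equation}\label{young}
h^*(z(r))-z(r)u\ge-h(|u|)\quad\hbox{for all } u\in\R,\ \hbox{ with equality for } u=r .
\end{equation}
Let $r\ge1$ and $K\ge3$ be parameters with $Th(r)\ge12$. The account $S^i$ of player $i$ is the following function of the path $X^i$. In the first stage
$$
S^i_t=1+h^*(z(1))\,t-z(1)X^i_t,\qquad t\le\theta^i_1=\inf\{t\colon S^i_t\notin(0,2)\}\wedge\frac T3 .
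$$
In the second stage
$$
S^i_t=S^i_{\theta^i_1}+h^*(z(r))(t-\theta^i_1)-z(r)\bigl(X^i_t-X^i_{\theta^i_1}\bigr),\qquad\theta^i_1\le t\le\theta^i_2,
$$
where
$$
\theta^i_2=\inf\{t\ge\theta^i_1\colon S^i_t\notin(0,K)\}\wedge\Bigl(\theta^i_1+\frac T3\Bigr).
$$
We say that player $i$ \emph{defaults} if $S^i_{\theta^i_2}>0$. The event $\mathcal D$ that at least one player defaults is known at time $2T/3$. Put
$$
\alpha^i_t=1_{\{t\le\theta^i_1\}}+r\,1_{\{\theta^i_1<t\le\theta^i_2\}}-\frac{3K}{T}\,1_{\mathcal D}\,1_{\{t>2T/3\}} .
$$
Thus after a default the whole population moves a distance $K$ to the left.

\vspace*{0.1cm}

{\bf II. (The cost of paying off the account)}

\vspace*{0.1cm}

Let player $i$ use any strategy $\beta$ for which the profile is feasible and the cost is finite. The choice $\beta=\alpha^i$ is allowed.
Below, $P$, $\E$ and the Brownian motions $W^j$ refer to this profile.
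By \eqref{young}, the process $S^i_t+\int_0^th(|\beta_s|)\,ds$ stopped at $\theta^i_2$ is a submartingale, and for $\beta=\alpha^i$ it is a martingale.
Since $S^i_0=1$ and $0\le S^i_{\theta^i_2}\le K1_{\mathcal D}$, we obtain
\begin{equation}\label{inc}
\E\int_0^Th(|\beta_t|)\,dt+KP(\mathcal D)\ge1 .
\end{equation}
In the same way, every player $j$ who follows $\alpha^j$ satisfies
\begin{equation}\label{conf}
\E\int_0^{\theta^j_2}h(|\alpha^j_t|)\,dt\le1,\qquad\hbox{and hence}\qquad \E\bigl[r(\theta^j_2-\theta^j_1)\bigr]\le\frac{r}{h(r)} .
\end{equation}

For such a player $dS^j=-h(1)\,dt-z(1)\,dW^j$ in the first stage and $dS^j=-h(r)\,dt-z(r)\,dW^j$ in the second.
So $\theta^j_1$ and $\theta^j_2$ are fixed functions of $W^j$, and the function $\theta^j_1$ does not depend on $r$, $K$ or $N$.
The second stage starts from a level in $[0,2]$. A default requires that the account either rises to $K$ or is still positive after the time $T/3$.
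By the exponential law of the maximum of a Brownian motion with negative drift and by the Gaussian tail bound, the probability of a default is at most
$$
q=\exp\Bigl(-\frac{2(K-2)h(r)}{z(r)^2}\Bigr)+\exp\Bigl(-\frac{Th(r)^2}{24\,z(r)^2}\Bigr).
$$

\vspace*{0.1cm}

{\bf III. (The choice of parameters and the limit flow)}

\vspace*{0.1cm}

We choose $r=r_N\to\infty$ and $K=K_N$ so that
\begin{equation}\label{par}
\delta_N=Nq\Bigl(K+\frac T3\,h\Bigl(\frac{3K}{T}\Bigr)\Bigr)\longrightarrow0 .
\end{equation}
In case (i) we have $\limsup_{r\to\infty}h(r)/z(r)^2=\infty$. Indeed, otherwise the derivative $z/(2\sqrt h)$ of $\sqrt h$ would be
bounded away from zero for large $r$, and (H4) would hold. So we can take $K=3$ and $r_N\ge N$ such that $q\le N^{-2}$.
In case (ii) we have $q=e^{2-K}+e^{-Tr^2/96}$, and we take $K=r=N$ for large $N$.

If all players follow $\alpha$, then $P(\mathcal D)\le Nq$. By \eqref{conf} and \eqref{par},
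$$
\E\sup_t\bigl|X^j_t-W^j_t-t\wedge\theta^j_1\bigr|\le\frac{r_N}{h(r_N)}+\delta_N\longrightarrow0 .
$$
The pairs $(W^j,\theta^j_1)$ are independent copies of one pair $(W,\theta_1)$, whose law does not depend on $N$.
By the law of large numbers $\mu^N$ converges in probability to the flow ${\rm Law}(W_t+t\wedge\theta_1)$.
Its mean is positive for $t>0$, since $\theta_1>0$ almost surely.

\vspace*{0.1cm}

{\bf IV. (The Nash inequality)}

\vspace*{0.1cm}

Put $\eta=W_T+\theta_1$. Whatever strategy player $i$ uses, every player $j$ who follows $\alpha^j$ has
$$
X^j_T=\eta^j-K1_{\mathcal D},\qquad\eta^j=W^j_T+\theta^j_1+r(\theta^j_2-\theta^j_1).
$$
The variables $\eta^j$ are independent, their law does not depend on $\beta$, and their last terms tend to zero in mean by \eqref{conf}.
The terms $o(1)$ below are uniform in $i$ and $\beta$.

In case (i) choose $c>0$ so that $\E\chi(\eta-3)-\E\chi(\eta)=3$. This is possible because $\tanh$ is strictly increasing. We have
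$$
\int\chi\,d\mu^N_T=\frac{\chi(X^i_T)}{N}+\frac{1-1_{\mathcal D}}{N}\sum_{j\ne i}\chi(\eta^j)+\frac{1_{\mathcal D}}{N}\sum_{j\ne i}\chi(\eta^j-3).
$$
The function $\chi$ is bounded and Lipschitz, so the two normalized sums converge in $L^1$ to $\E\chi(\eta)$ and $\E\chi(\eta-3)$. Hence
$$
J_i(\beta,\alpha^{-i})=\E\int_0^Th(|\beta_t|)\,dt+3P(\mathcal D)+\E\chi(\eta)+o(1).
$$
By \eqref{inc} this is at least $1+\E\chi(\eta)+o(1)$. For $\beta=\alpha^i$, by \eqref{conf} and \eqref{par}, it is at most $1+\delta_N+\E\chi(\eta)+o(1)$.

In case (ii) we use $\E X^i_T\le T/2+\E\int_0^Th(|\beta_t|)\,dt$. Together with \eqref{inc} this gives, for any $j\ne i$,
$$
J_i(\beta,\alpha^{-i})\ge\frac{N-1}{N}\Bigl(\E\int_0^Th(|\beta_t|)\,dt+KP(\mathcal D)-\E\eta^j\Bigr)-\frac{T}{2N}\ge1-\E\eta+o(1).
$$
On the other hand, \eqref{conf} and \eqref{par} give $J_i(\alpha)\le1+\delta_N-\E\eta$.

In both cases $\alpha$ is an $\eps_N$-equilibrium with $\eps_N\to0$.
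\end{proof}

\begin{thebibliography}{99}

\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry, P.-L. Lions, The master equation and the convergence problem in mean field games, Princeton University Press, 2019.

\bibitem{CRainer} P. Cardaliaguet, C. Rainer, An example of multiple mean field limits in ergodic differential games, NoDEA Nonlinear Differential Equations Appl. 27 (2020).

\bibitem{CDL} R. Carmona, F. Delarue, D. Lacker, Mean field games with common noise, Ann. Probab. 44 (2016), 3740--3803.

\bibitem{CD} A. Cecchin, J. Dianetti, Convergence for linear quadratic potential mean field games, arXiv:2602.14842.

\bibitem{CR} M. Cirant, D.F. Redaelli, A priori estimates and large population limits for some nonsymmetric Nash systems with semimonotonicity, arXiv preprint, 2024.

\bibitem{DHB} F. Delbaen, Y. Hu, X. Bao, Backward SDEs with superquadratic growth, Probab. Theory Related Fields 150 (2011), 145--192.

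\bibitem{Djete} M.F. Djete, Large population games with interactions through controls and common noise: convergence results and equivalence between open-loop and closed-loop controls, ESAIM Control Optim. Calc. Var. 29 (2023).

\bibitem{Fischer} M. Fischer, On the connection between symmetric $N$-player games and mean field games, Ann. Appl. Probab. 27 (2017), 757--810.

\bibitem{FLP} D. Fudenberg, D. Levine, W. Pesendorfer, When are nonanonymous players negligible?, J. Econom. Theory 79 (1998), 46--71.

\bibitem{HS} U. Horst, T. Sato, Mean-field games with unbounded controls: a weak formulation approach to global solutions, arXiv:2603.05624.

\bibitem{HMC} M. Huang, R.P. Malham\'e, P.E. Caines, Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle, Commun. Inf. Syst. 6 (2006), 221--252.

\bibitem{JM} J. Jackson, A.R. M\'esz\'aros, Quantitative convergence for displacement monotone mean field games of control, arXiv preprint, 2025.

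\bibitem{Kazamaki} N. Kazamaki, Continuous exponential martingales and BMO, Lecture Notes in Math. 1579, Springer, 1994.

\bibitem{KP} T.G. Kurtz, P. Protter, Weak limit theorems for stochastic integrals and stochastic differential equations, Ann. Probab. 19 (1991), 1035--1070.

\bibitem{Lacker16} D. Lacker, A general characterization of the mean field limit for stochastic differential games, Probab. Theory Related Fields 165 (2016), 581--648.

\bibitem{Lacker20} D. Lacker, On the convergence of closed-loop Nash equilibria to the mean field game limit, Ann. Appl. Probab. 30 (2020), 1693--1761.

\bibitem{LLF} D. Lacker, L. Le Flem, Closed-loop convergence for mean field games with common noise, Ann. Appl. Probab. 33 (2023), 2681--2733.

\bibitem{LL} J.-M. Lasry, P.-L. Lions, Mean field games, Jpn. J. Math. 2 (2007), 229--260.

\bibitem{LR} W. Liu, M. R\"ockner, Stochastic partial differential equations: an introduction, Springer, 2015.

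\bibitem{Mirrlees} J.A. Mirrlees, The theory of moral hazard and unobservable behaviour: Part I, Rev. Econom. Stud. 66 (1999), 3--21.

\bibitem{Sannikov} Y. Sannikov, Games with imperfectly observable actions in continuous time, Econometrica 75 (2007), 1285--1329.

\bibitem{SS} S.V. Shaposhnikov, D.V. Shatilovich, Analysis of mean field games via Fokker--Planck--Kolmogorov equations: existence of equilibria, arXiv preprint, August 2025.

\bibitem{Sznitman} A.-S. Sznitman, Topics in propagation of chaos, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

\end{thebibliography}

\end{document}
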